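\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ex}{{\rm e}}
\newcommand{\U}{{\cal U}}
\newcommand{\K}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\zb}{\bar z}
\newcommand{\Qb}{\bar Q}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}

\title{Factorisation in the Exclusive Production\\ of a Relativistic Bound State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the high-energy amplitude for $\gamma^*p\to Vp$ factorises in scalar models where the meson is a true Bethe--Salpeter bound state. The kernel is a finite sum of convergent cubic graphs of any order, the couplings may have any strength, and any number of gluons may attach anywhere. Up to logarithms, the corrections are suppressed by $1/Q^2$, uniformly in the gluon field of the target and with the endpoint regions included. An example shows that Ward identities alone do not guarantee factorisation.
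\end{abstract}

\subsubsection*{1. Introduction}

Exclusive meson electroproduction is one of the main probes of the gluons in protons and nuclei \cite{early}. Its use rests on factorisation: at large $Q^2$ the meson should enter only through its distribution amplitude. Hebecker and Landshoff \cite{hl} pointed out that the structure of the meson vertex function endangers this property, since gauge invariance then demands diagrams in which the exchanged gluons end inside the vertex, and these are individually of leading power. They showed that the unwanted terms cancel when the vertex is a single scalar triangle and two soft gluons are exchanged. They left open the case of a general vertex, and the region where one quark is slow.

The most general result in QCD is the theorem of Collins, Frankfurt and Strikman \cite{cfs}, which holds at each order of perturbation theory; see also the analysis in Schwinger parameters by Radyushkin \cite{rad}. When the field of the target is so strong that all multiple scatterings must be kept, factorisation has been verified at next-to-leading order \cite{nlo} and extended at lowest order to twist three \cite{tw3}. The two descriptions have recently been matched \cite{match}. All these arguments treat the meson either graph by graph or through assumed matrix elements. A bound state, however, is a pole produced by the divergence of an infinite series, and power-suppressed remainders in the separate terms need not sum to a power-suppressed residue. Solutions of the scalar Bethe--Salpeter equation have been used to study form factors at large momentum transfer \cite{gig}, but we know of no estimate of the summed remainder for meson production, even in a model.

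In this paper we give such an estimate. We keep the scalar quarks and the high-energy limit of \cite{hl}, but let the meson be a pole of the iterated Bethe--Salpeter series. It may be an excited state, the exchanged particles may carry colour, and the kernel may include crossed graphs and have either sign. We prove that the residue of the complete amplitude factorises, with an error smaller than the natural size of the amplitude by $1/Q^2$ times a power of $\log Q^2$. The constant in this bound does not depend on the target, so the saturation scale may be of order $Q$ or larger. The required endpoint behaviour of the distribution amplitude is derived. The precise statement is (\ref{main}) below. It is a theorem about these models, not about QCD.

Our tools are the eikonal description of the target \cite{bks}, the analogy between Feynman graphs and electrical circuits \cite{bd,lp}, the ordering of Schwinger parameters by size \cite{hepp}, and Nakanishi's representation of the vertex \cite{nak}. We attach the gluons to every line of every graph, which is the standard way to keep bound-state amplitudes gauge invariant \cite{gauge}.

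Section 2 sums all gluon attachments for an arbitrary vertex graph, and section 3 proves factorisation for that graph. In section 4 we construct the bound state, and in section 5 we carry the estimate through to its pole. Section 6 contains a gauge-invariant vertex for which factorisation fails.

\subsubsection*{2. Arbitrary vertex graph}

Consider finitely many scalar fields in arbitrary representations of $SU(N_c)$, with colour-invariant, non-derivative cubic couplings. One of them is the quark. All masses are at least $m>0$, and we choose units with $m=1$. For the present the photon and the source of the meson are spinless, and couple locally to colour-singlet pairs of fields.

By a vertex graph $V$ we mean a one-particle-irreducible graph with at least one loop, whose external legs are the quark, the antiquark and the meson source, and in which no two lines join the same pair of vertices. The last condition removes the one-loop self-energy, which is the only ultraviolet divergence. The three legs end on distinct vertices $v_1$, $v_2$ and $c$. We close $V$ by joining the photon vertex $o$ to $v_1$ and $v_2$ with lines 1 and 2. The closed graph has $E$ lines. The model of \cite{hl} is the smallest example, with $E=5$.

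The photon and meson momenta $q$ and $q'$ have no transverse components, and we write
\[
q^2=-Q^2,\qquad q'^2=s<4,\qquad \Qb^2=Q^2+s .
\]
In the high-energy limit the target is a field ${\cal A}^\mu\propto n^\mu\delta(x^+)$, where $n^2=0$ and $x^+=n\cdot x$. It is described by its Wilson line $\Omega(b)\in SU(N_c)$, and is averaged over an arbitrary ensemble. We assume only that $\langle\int d^2b\,|\Omega-1|^2\rangle$ is finite, where $|Z|^2={\rm tr}\,Z^\dagger Z$. By Plancherel's theorem the dipole cross section has the form
\be
\sigma(r)=\frac1{N_c}\Big\langle\int d^2b\,|\Omega(b+r)-\Omega(b)|^2\Big\rangle
=\int d^2\ell_\perp F(\ell_\perp)\,(1-\cos\ell_\perp\!\cdot r)
\ee
with $F\ge0$. For a weak field, $F$ is proportional to the two-gluon amplitude of \cite{hl}. The average of $\sigma$ over a Gaussian distribution of $r$ is
\be
\Sigma(\rho)=\int d^2\ell_\perp F(\ell_\perp)\,(1-\ex^{-\rho\ell_\perp^2}).
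\ee
This function is increasing and concave, and vanishes at $\rho=0$. Hence
\be
\Sigma(\lambda\rho)\le\max(1,\lambda)\,\Sigma(\rho).\label{conc}
\ee
Our estimates use nothing else about the target. Throughout, $C$ denotes constants independent of the target, of $Q$ and of the integration variables.

Give each line $e$ a Schwinger parameter $\alpha_e$, and regard it as a wire whose length and resistance are $\alpha_e$. Put $a=\sum\alpha_e$, and let $R(y,y')$ be the resistance between two points of the network. Let a unit current enter at $o$ and leave at $c$. We measure the potential $\tau(y)$ so that it increases along the current, from $\tau_o=0$ to $\tau_c=R\equiv R(o,c)$. No wire carries more than unit current, and from every point there is a path to $o$ along which $\tau$ does not increase. We shall also use Thomson's principle, that the true currents minimise the power dissipated \cite{lp}.

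Without gluons, the closed graph at virtuality $s$ is $\kappa\int d\alpha\,w$. Here $\kappa$ contains the couplings and the colour and numerical factors, and
\be
w=\U^{-2}\exp\Big(sR-\sum_e m_e^2\alpha_e\Big),\qquad
\U=\sum_{\rm spanning\ trees}\ \prod_{e\notin{\rm tree}}\alpha_e .
\ee
By Menger's theorem, any two vertices of a one-particle-irreducible graph are joined by two paths with no common line. Sending half the current along each shows that $R\le a/4$. Thus, also for complex $s$,
\be
|w|\le\U^{-2}\ex^{-\delta a},\qquad \delta=1-\tfrac14\max(0,{\rm Re}\,s)>0.\label{wb}
\ee

Now attach any number of gluons, with momenta $\ell_i$, at points $y_i$ of the wires. Since $n^2=n\cdot\ell_i=0$ there are no seagull terms, and the numerator at a gluon vertex is exactly $2q^+$ times the current in the wire. The Gaussian loop integrations give the same $\U^{-2}$ as before, and the exponential of $i$ times
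\be
-\sum_e m_e^2\alpha_e-Q^2R+\sum_i2q\cdot\ell_i\,[R-\tau(y_i)]
-\sum_{i,j}\ell_{i\perp}\!\cdot\ell_{j\perp}\,g(y_i,y_j),\label{phase}
\ee
where $2g(y,y')=R(y,c)+R(y',c)-R(y,y')$. The variables $2q\cdot\ell_i$ are integrated subject to $\sum2q\cdot\ell_i=\Qb^2$. These integrations identify differences of $2q^+\tau(y_i)$ with differences of $x^+$ in the field, so for a thin target all the $y_i$ have a common potential $t$. The second and third terms of (\ref{phase}) then become $sR-\Qb^2t$. The current in each numerator converts $dy_i$ into $d\tau$, so that the ordered attachments to a wire crossing the level $t$ sum to a Wilson line.

We may now rotate the common scale of the $\alpha_e$ and $t$ to imaginary values. The last term of (\ref{phase}) gives the average of $\exp[i\sum\ell_{i\perp}\cdot r(y_i)]$ over a Gaussian field $r(y)$ on the network, for which
\be
\big\langle \ex^{i\ell_\perp\cdot[r(y)-r(y')]}\big\rangle=\ex^{-R(y,y')\ell_\perp^2}.
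\ee
Omitting a factor that is proportional to the energy and is the same for all graphs, we obtain the exact amplitude
\be
M=\int d\alpha\,w\int_0^\infty dt\,\ex^{-\Qb^2t}\,\cS(t),\qquad
\cS(t)=2\Big\langle\int d^2b\,(\kappa-S_t)\Big\rangle,\label{exact}
\ee
where the average is over both the target and $r(y)$, and
\be
S_t=\langle{\rm out}|\bigotimes_{\tau(y_i)=t}\Omega(b_i)\,|{\rm in}\rangle,\qquad b_i=b+r(y_i).
\ee
Each $\Omega$ is in the representation of its line. The tensors $|{\rm in}\rangle$ and $\langle{\rm out}|$ are the products of the vertices below and above the level $t$, normalised so that $\langle{\rm out}|{\rm in}\rangle=\kappa$. For $t>R$ we have $\cS=0$.

It remains to identify the distribution amplitude. As a network with terminals $v_1,v_2,c$, the graph $V$ is equivalent to a star with arms $A_1,A_2,A_3\ge0$. If $z$ and $\zb=1-z$ are the currents in lines 1 and 2, and $\Lambda=\alpha_1+\alpha_2+A_1+A_2$, then
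\be
\Lambda\zb=\alpha_1+A_1,\quad \Lambda z=\alpha_2+A_2,\quad R=A_3+\Lambda z\zb,\quad \U=\Lambda\,\U_V.\label{star}
\ee
Let $\mu$ be the measure in $(z,\Lambda)$ induced by $\kappa w\,d\alpha$. On completing the square, the vertex function multiplied by its two quark propagators becomes
\be
\chi(k)=\int d\mu(z,\Lambda)\,\Lambda^2\,\ex^{\Lambda(k-zq')^2}.
\ee
This is Nakanishi's representation in exponential form. It shows that the moments $\int d^4k\,(k^+/q^+)^j\chi$ equal $\int d\mu\,z^j$, up to a common constant. So the distribution amplitude $\phi(z)$ is the integral of $\mu$ over $\Lambda$.

\subsubsection*{3. Gauge invariance and power counting}

Let $\tau_1=z\alpha_1$ and $\tau_2=\zb\alpha_2$ be the potentials of $v_1$ and $v_2$, and let $T$ be the smaller of them. For $t<T$ only lines 1 and 2 meet the target, and $S_t=\kappa\,{\rm tr}\,\Omega(b_1)\Omega^\dagger(b_2)/N_c$. The imaginary part of the trace, integrated over $b$, is odd in $b_1-b_2$ and averages to zero. The two points lie on a ring of total resistance $\Lambda$, so
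\be
\cS(t)=\kappa\,\Sigma(\rho_0-\rho_0^2/\Lambda),\qquad \rho_0=\frac t{z\zb}\qquad(t<T).\label{two}
\ee
The factorised amplitude results from replacing $\cS(t)$ by $\kappa\Sigma(\rho_0)$ for all $t$:
\be
M_0=\frac1{\Qb^2}\int dz\,\phi(z)\int d^2\ell_\perp F(\ell_\perp)\,
\frac{\ell_\perp^2}{z\zb\Qb^2+\ell_\perp^2}.\label{M0}
\ee
Its natural size is
\be
J=\int_0^\infty dt\,\ex^{-\Qb^2t}\,\Sigma(t)
=\frac1{\Qb^2}\int d^2\ell_\perp F(\ell_\perp)\frac{\ell_\perp^2}{\Qb^2+\ell_\perp^2},
\ee
since the coefficient of $\phi$ in (\ref{M0}) lies between $J$ and $J/z\zb$. From (\ref{conc}),
\be
\int_0^\infty dt\,\ex^{-\Qb^2t/2}\,\Sigma(t)\le4J.\label{half}
\ee

For $t>T$ the gluons couple into the vertex, and we need gauge invariance. Put $b_o=b+r(o)$ and write $\Omega(b_i)=\Omega(b_o)\exp(i\theta_i)$. As the group is compact and connected, $\theta_i$ can be chosen in its Lie algebra with $|\theta_i|\le C|\Omega(b_i)-\Omega(b_o)|$. Both colour tensors are singlets. Therefore the common rotation $\Omega(b_o)$ drops out, leaving $S_t=\langle{\rm out}|\ex^{i\Theta}|{\rm in}\rangle$ with $\Theta=\sum\theta_i$. The term linear in $\Theta$ also vanishes, because a generator has no matrix element between singlets. Hence $|\kappa-S_t|\le C\sum_i|\Omega(b_i)-\Omega(b_o)|^2$.

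Let $L(t)$ be the total length of wire at potential at most $t$. For $t<R$ we have $R(o,y_i)\le L(t)$ and $t\le L(t)$. So
\be
|\cS(t)|\le C\,\Sigma(L(t))\le C\,\frac{L(t)}t\,\Sigma(t).\label{ct}
\ee
This is colour transparency for an arbitrary intermediate state.

All the errors can be expressed through one quantity,
\be
X=\frac1T\Big(\frac{\alpha_1}{\tau_1}+\frac{\alpha_2}{\tau_2}\Big)
+\sum_{e=(u,v)\in V}\frac{\alpha_e}{\tau_u\tau_v}.\label{X}
\ee
Indeed $1/z\zb=\alpha_1/\tau_1+\alpha_2/\tau_2$, so the Schwarz inequality gives
\be
(z\zb)^{-2}\le(\alpha_1+\alpha_2)X.\label{cs}
\ee
For $t<T$, concavity shows that the error made in (\ref{two}) is at most $|\kappa|(\rho_0^2/\Lambda)\Sigma(t)/t$, and $\rho_0^2/\Lambda\le\min(t^2X,a)$. For $t>T$, a line with $\tau_u\le\tau_v$ contributes to $L(t)$ only if $\tau_u\le t$, and then contributes at most $\alpha_et/\tau_v$. Thus $L(t)\le\min(t^2X,a)$. In the same range $\Sigma(\rho_0)\le\rho_0\Sigma(t)/t$, with $\rho_0\le\min(t^2X,t\sqrt{aX})$. Taking geometric means, we find for every $t$ and every $0<\epsilon\le\frac12$
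\be
|\cS(t)-\kappa\Sigma(\rho_0)|\le C\,\Sigma(t)\,t^{1-2\epsilon}\,a^\epsilon X^{1-\epsilon}.\label{point}
\ee

We must show that the right-hand side is integrable with the weight (\ref{wb}). For a set of lines $\gamma$, let $\omega(\gamma)$ be the number of lines minus twice the number of loops. Suppose $\gamma$ is connected, with $N_v\ge2$ vertices and $N_l$ legs. A leg is either an external line or an end, at one of these vertices, of a line not in $\gamma$. Since the vertices are cubic,
\be
\omega(\gamma)=\tfrac12(N_v+N_l)-2\ge1.\label{om}
\ee
The inequality holds because $\omega$ is an integer and $N_l\ge4$, 3 and 1 for $N_v=2$, $N_v=3$ and $N_v\ge4$ respectively. Write $\omega_0$ for the value of $\omega$ on the whole closed graph, and $Y=\U^{-2}\prod\alpha_e$. We shall prove that
\be
Y\le\amin\,\amax^{\omega_0-1},\qquad XY\le C\,\amax^{\omega_0-1}.\label{key}
\ee

By homogeneity we may take $\amax=1$. Let $\gamma_h$ consist of the lines with $\alpha_e\le h$. Keep in $\U$ only the tree built by adding the lines in order of increasing length, omitting each one that would close a loop. The number of lines of $\gamma_h$ omitted is its number of loops, so
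\be
Y\le\exp\Big(-\int_0^1\frac{dh}h\,\omega(\gamma_h)\Big).\label{Y}
\ee
With (\ref{om}) this gives the first inequality.

For the second we need lower bounds on the potentials. If a line $f$ joins $y\ne o$ to $y'$, then
\be
\tau_{y'}\le\tau_y\,[1+\alpha_f/R(o,y)].\label{step}
\ee
This is trivial unless $f$ carries a current $I>0$ from $y$ to $y'$. In that case decompose the currents $x_e$, which contain no closed circuit, into paths from $o$ to $c$. The initial parts of the paths through $f$ form a flow $j_e$ of strength $I$ from $o$ to $y$, with $0\le j_e\le x_e$. By Thomson's principle
\[
I^2R(o,y)\le\sum\alpha_ej_e^2\le\sum\alpha_ex_ej_e=I\tau_y ,
\]
and (\ref{step}) follows from $\tau_{y'}=\tau_y+\alpha_fI$.

Let $B_h$ be the connected part of $\gamma_h$ that contains $o$, and let $\beta_y$ be the least $h$ for which $y\in B_h$. Then $o$ is separated from $y$ by at most $E$ lines, each of resistance at least $\beta_y$. Hence $R(o,y)\ge\beta_y/E$.

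Now $X$ is bounded by a sum of terms $\alpha_e/\tau_u\tau_v$ of two kinds. Either $e$ is a line of $V$ with ends $u,v$, or $e$ joins $o$ to $u$ and $v\in\{v_1,v_2\}$. In both cases there are paths in $V$ from $u$ to $c$ and from $v$ to $c$ which share no line and do not use $e$. This is Menger's theorem again, applied in the first case to the midpoint of $e$. Applying (\ref{step}) along both paths, and using $\tau_c\ge\beta_c/E$, we get
\be
\frac{\alpha_e}{\tau_u\tau_v}\le C\,\frac{\alpha_e}{\beta_c^2}\prod_{{\rm steps}\ (y,f)}\max\Big(1,\frac{\alpha_f}{\beta_y}\Big)
=C\exp\int_0^1\frac{dh}h\,d(h),\label{d}
\ee
where
\[
d(h)=N_{\rm out}+2\iota_c-\iota_e .
\]
Here $N_{\rm out}$ counts the steps that start from a vertex of $B_h$ along a line not in $\gamma_h$. The numbers $\iota_c$ and $\iota_e$ are 1 if $c\in B_h$ and if $e\in\gamma_h$ respectively, and 0 otherwise. In view of (\ref{Y}), it is enough to show that $d(h)\le\omega(\gamma_h)$.

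If $B_h$ is just the point $o$, then $d\le0$. Otherwise let $N_{\rm in}$ count the steps that arrive in $B_h$ along a line not in $\gamma_h$, and let $N_0$ be the number of the two paths that start in $B_h$. Then
\[
N_{\rm out}-N_{\rm in}=N_0-2\iota_c .
\]
Each of these departures and arrivals uses a different leg of $B_h$, and none uses the photon or the meson leg. If $e\notin\gamma_h$, the ends of $e$ supply at least $N_0$ further unused legs. In any case $N_0\le2$. Therefore
\[
N_{\rm out}+N_{\rm in}\le N_l-1-\iota_c-N_0+2\iota_e .
\]
Adding the two relations gives
\be
d(h)\le\tfrac12(N_l-1+\iota_c)=\omega(B_h)+\tfrac12(3+\iota_c-N_v).
\ee
Since $c$ is not adjacent to $o$, we have $N_v\ge2+\iota_c$, and the last term is at most $\frac12$. Both $d$ and $\omega$ are integers, so $d(h)\le\omega(B_h)\le\omega(\gamma_h)$. This proves (\ref{key}). We note for later use that the argument is unchanged if $V$ has further external legs that carry no current.

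From (\ref{key}), $a^\epsilon X^{1-\epsilon}Y\le Ca^{\omega_0-1+\epsilon}\amin^\epsilon$. Hence
\be
\int d\alpha\,\U^{-2}\ex^{-\delta a}a^\epsilon X^{1-\epsilon}
\le C\prod_e\int\frac{d\alpha_e}{\alpha_e}\,\alpha_e^{\epsilon/E}\ex^{-\delta\alpha_e/2}\le C\epsilon^{-E},\label{int}
\ee
with $C$ independent of $\epsilon$. We insert (\ref{point}) in (\ref{exact}), use $t^{1-2\epsilon}\ex^{-\Qb^2t/2}\le(2/\Qb^2)^{1-2\epsilon}$ together with (\ref{half}), and choose $\epsilon=1/\log\Qb^2$. The result, for every vertex graph, is
\be
|M-M_0|\le C\,J\,\frac{\log^E\Qb^2}{\Qb^2}.\label{one}
\ee

The couplings into the vertex do not cancel to any higher power. In the triangle with colourless exchange, each quark path from $o$ to $c$ crosses the level $t$ once, so $\cS/\kappa=\Sigma(\rho)\ge0$, where $\rho$ is the resistance between the two crossings. For small $t$, consider the region where $\alpha_1<t$ and the other parameters lie between 1 and 2. There $t>T$, and line 2 is crossed at a distance at least $t$ from both its ends, so $\rho\ge t/2$. The weight of this region is at least $t/C$. Since $J\le2\Sigma(\Qb^{-2})/\Qb^2$, the part of $M/\kappa$ with $t>T$ is at least $J/(C\Qb^2)$.

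\subsubsection*{4. Modelling the bound state}

The estimate (\ref{one}) cannot simply be summed, since both $C$ and $E$ depend on the graph. We first need to control the series itself.

By a kernel graph $K$ we mean a graph with a quark--antiquark pair of legs on the left and another on the right, which becomes a vertex graph when either pair is joined at a new vertex. Single exchange and the crossed box are examples. Such a graph is connected, and the legs of each pair end on distinct vertices. The products $KV$ and $K_1K_2$ are again vertex and kernel graphs, because a loop through a joining vertex can be rerouted through the graph that replaces it. For the same reason, a product of two or more kernel graphs is itself one-particle irreducible.

Fix a finite set of kernel graphs and one vertex graph $V_0$. Our model is the sum of all chains
\be
K_1K_2\cdots K_NV_0,\qquad N=0,1,2,\ldots,\label{chain}
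\ee
with gluons attached in all ways. If $K$ is single exchange and $V_0$ the triangle, this is the complete ladder, whose first term is the model of \cite{hl}.

Consider the closed graph of a product $KV'$. Let $\Gamma$ be the part consisting of $o$, lines 1 and 2, and $K$. Shrinking $\Gamma$ to a point gives the closed graph of $V'$, whose variables we mark with primes. If currents $x$ and $1-x$ leave $\Gamma$ through the two right-hand legs, the power dissipated in $\Gamma$ is, by its equivalent star,
\[
P(x)=R_\Gamma+\Lambda_\Gamma(x-z_\Gamma)^2,\qquad R_\Gamma,\Lambda_\Gamma>0,\quad 0\le z_\Gamma\le1 .
\]
The power dissipated in the rest is $R'+\Lambda'(x-z')^2$. Minimising the sum gives
\be
x=\frac{\Lambda_\Gamma z_\Gamma+\Lambda'z'}{\Lambda_\Gamma+\Lambda'}\in[0,1],\qquad
R-R'=R_\Gamma+\frac{\Lambda_\Gamma\Lambda'}{\Lambda_\Gamma+\Lambda'}(z'-z_\Gamma)^2.\label{glue}
\ee
Also $\U=\U_\Gamma\,\U_{V'}(\Lambda_\Gamma+\Lambda')$, so that
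\be
\frac w{w'}=\U_\Gamma^{-2}\Big(\frac{\Lambda'}{\Lambda_\Gamma+\Lambda'}\Big)^2
\exp\Big(s(R-R')-\sum_{e\in\Gamma}m_e^2\alpha_e\Big).\label{ratio}
\ee
This depends on $V'$ only through $z'$ and $\Lambda'$.

As $\Gamma$ is one-particle irreducible, we may send $z'/2$ along each of two line-disjoint paths from $o$ to one right-hand leg, and $\zb'/2$ along each of two such paths to the other. No line then carries more than $\frac12$. So $R-R'\le P(z')\le a_\Gamma/4$, and
\be
|w/w'|\le p_\Gamma\equiv\U_\Gamma^{-2}\ex^{-\delta a_\Gamma}.\label{dom}
\ee
The function $p_\Gamma$ is integrable, by (\ref{key}), and is independent of everything to the right of $K$.

Integrating (\ref{ratio}) over the parameters of $\Gamma$, and summing over the kernel graphs with their couplings and singlet colour factors, defines a linear map $\mu'\mapsto\K(s)\mu'$. This is the Bethe--Salpeter operator acting on Nakanishi weights; for other forms of it see \cite{nak,cfk}. We use the norm $\|\mu\|=\int|d\mu|$. By (\ref{dom}), $\K(s)$ is bounded and analytic for ${\rm Re}\,s<4$. Since $R-R'\ge R_\Gamma>0$, its norm tends to zero as ${\rm Re}\,s\to-\infty$, even if each graph is replaced by its absolute value.

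Moreover, $\K(s)$ is compact. To see this, apply it to a unit mass at $(z',\Lambda')$ and hold the parameters of the lines of $K$ fixed. By (\ref{star}), the resulting density in the variables $(\Lambda\zb,\Lambda z)$ is the function (\ref{ratio}) of $(\alpha_1,\alpha_2)$, translated by $(A_1,A_2)$. The $A_i$ are determined by
\be
A_1y^2+A_2(1-y)^2+{\rm const}=\min_x\,[P_K(y,x)+\Lambda'(x-z')^2],\label{aff}
\ee
where $P_K$ is the power in $K$ when the currents $y,1-y$ enter and $x,1-x$ leave. It is a quadratic, strictly convex in $x$. So the $A_i$, like (\ref{ratio}), are continuous on the compact set $0\le z'\le1$, $0\le\Lambda'\le\infty$.

Translation is continuous in the $L^1$ norm, and (\ref{dom}) allows dominated convergence in all the parameters. Hence the images of the unit masses depend continuously on $(z',\Lambda')$ and form a compact set. The image of the unit ball lies in the closed absolutely convex hull of this set, which is also compact.

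We now use the analytic Fredholm theorem \cite{st}: if $\K(s)$ is an analytic family of compact operators on a Banach space, defined on a connected open set, and $1-\K(s)$ is invertible at one point, then its inverse is meromorphic. Thus the weight of the sum (\ref{chain}),
\be
\mu(s)=\sum_N\K(s)^N\mu_0(s)=[1-\K(s)]^{-1}\mu_0(s),
\ee
converges for large negative $s$ and is meromorphic in ${\rm Re}\,s<4$, whatever the couplings. A meson is a real pole $s=m_V^2$. Its residue $\mu_V$ has finite norm and obeys the homogeneous equation
\be
\mu_V=\K(m_V^2)\,\mu_V.\label{bs}
\ee
If the pole is multiple, ``residue'' will mean the leading Laurent coefficient.

Such poles do occur. If all the factors $\kappa$ are positive, $\int d\mu(s)$ is the Laplace transform in $R$ of a positive measure, and so is singular at the real point where it ceases to converge \cite{wid}. For strong enough coupling this point lies below 4, since the region $1\le\alpha_e\le2$, where $\U\le4^E$, bounds the series below by a geometric one. It is then the lowest pole, and its $\mu_V$ has a single sign.

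\subsubsection*{5. Factorisation at the meson pole}

We classify the contributions to (\ref{exact}) by how far along the chain the level $t$ reaches. Let $T_j$ be the lowest potential of a vertex of $K_j$, with $T_0=0$. Every vertex to the right of $K_j$ has potential at least $T_j$, because its descending path to $o$ passes through $K_j$. In particular $T=T_1\le T_2\le\cdots$.

Call $K_j$, together with the two lines on its left, block $j$. Let $\nu$ be the largest number of vertices in one of our kernel graphs. We claim that
\be
T_j-T_{j-1}\ge\Delta_j\equiv\frac{\amin}6\Big(\frac{\amin}{3\amax}\Big)^\nu,\label{gap}
\ee
where $\amin$ and $\amax$ refer to block $j$ alone. The function $\hat\tau=\tau-T_{j-1}$ is non-negative at both ends of every line of the block. At a vertex $y$ of $K_j$, Kirchhoff's law gives
\[
\frac{3\hat\tau_y}{\amin}\ge x_y+\sum_{y'}\frac{\hat\tau_{y'}}{\amax}.
\]
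The sum is over the neighbours of $y$ along lines of the block. The current $x_y$ is that leaving the block to the right at $y$, and is non-negative by (\ref{glue}). At one vertex $x_y\ge\frac12$, so there $\hat\tau_y\ge\amin/6$. Each step to a neighbouring vertex loses at most a factor $\amin/3\amax$. Since $K_j$ is connected, (\ref{gap}) follows.

Put $\eta=1/(2\nu+2)$ and $j_0=2/\eta$. For each chain with $N\ge j_0$ we divide the $t$ integration into the ranges
\[
t<T_{j_0},\qquad T_j<t<T_{j+1}\quad(j_0\le j<N),\qquad t>T_N .
\]
In the first range, all the wire below the level $t$ belongs to the first $j_0$ blocks. In the second it belongs to the first $j+1$ blocks. The rest of the chain does not meet the target, and so contributes its singlet factor $\kappa'$. It affects the potentials and resistances in the earlier blocks, and the ratio (\ref{ratio}), only through $z'$ and $\Lambda'$. Summing over the rest of the chain therefore produces $\mu(s)$, and the full amplitude takes the form
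\be
M(s)={\cal L}_*[\mu(s)]+\sum_{j\ge j_0}{\cal L}_j[\mu(s)]+M_{\rm reg}(s).\label{split}
\ee
The ${\cal L}$ are linear functionals, analytic in $s$. The term $M_{\rm reg}$ contains the ranges $t>T_N$ and the finitely many chains with $N<j_0$. We estimate the three parts for real $s$. The same bounds hold locally uniformly for complex $s$, with $\Qb^2$ replaced by its real part.

Begin with ${\cal L}_*$, acting on an arbitrary measure $\mu$. We take for $\Gamma$ the photon vertex and the first $j_0$ blocks. The derivation of (\ref{point}) remains valid if $\cS(t)$ is set to zero for $t>T_{j_0}$. It then involves only the lines of $\Gamma$, so $a$ and $X$ may be replaced by their parts $a_\Gamma$ and $X_\Gamma$, and the constant is $C|\kappa'|$.

The potentials in $\Gamma$ are $x\tau^{(1)}+(1-x)\tau^{(2)}$, where $\tau^{(i)}\ge0$ is the potential when the whole current leaves by the $i$th right-hand leg. One of $x$ and $1-x$ is at least $\frac12$, so
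\be
X_\Gamma\le4\,(X^{(1)}+X^{(2)}).\label{XG}
\ee
The right-hand side depends only on the parameters of $\Gamma$. Each $X^{(i)}$ is the quantity (\ref{X}) for the one-particle-irreducible graph $K_1\cdots K_{j_0}$, with one right-hand leg in the role of the meson and the other carrying no current. So (\ref{dom}) and (\ref{int}) apply, and the steps leading to (\ref{one}) give
\be
\big|{\cal L}_*[\mu]-M_0[\K^{j_0}\mu]\big|\le C\,\|\mu\|\,J\,\frac{\log^{E_0}\Qb^2}{\Qb^2}.\label{near}
\ee
Here $M_0[\mu]$ is (\ref{M0}) evaluated with the weight $\mu$, and $E_0$ is the largest number of lines in $j_0$ blocks.

Next consider ${\cal L}_j$. We use (\ref{dom}) once for each block, which bounds the weight by the product $p_1\cdots p_{j+1}|w'|$. The colour tensors involve $O(j)$ vertices and indices, so the constant in (\ref{ct}) is at most $C^j|\kappa'|$. Also $L(t)\le\prod_{i\le j+1}(1+a_i)$, where $a_i$ is the total length of block $i$. By (\ref{gap}), $t\ge\Delta_1+\cdots+\Delta_j$. Using $\ex^{-\xi}\le\xi^{-\eta}$ for $\xi>0$, and $\eta j\ge2$, we find
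\be
\frac{\ex^{-\Qb^2t/2}}t=\int_{\Qb^2/2}^\infty d\lambda\,\ex^{-\lambda t}
\le\Big(\frac{\Qb^2}2\Big)^{1-\eta j}\prod_{i=1}^j\Delta_i^{-\eta}.
\ee
The remaining $t$ integral is (\ref{half}), and the integrations over different blocks now separate. Each is finite by the first inequality in (\ref{key}), since $\Delta_i^{-\eta}=C\amin^{-1/2}\amax^{\nu\eta}$. Therefore
\be
|{\cal L}_j[\mu]|\le\|\mu\|\,J\,\Qb^2\,(C\Qb^{-2\eta})^j.\label{far}
\ee
However strong the couplings, $C\Qb^{-2\eta}\le\frac12$ for large $Q$. The sum over $j\ge j_0$ then converges, and is at most $C\|\mu\|J/\Qb^2$.

The range $t>T_N$ obeys the same estimate with $j=N$. The closed graph of $V_0$, bounded by (\ref{wb}), takes the place of the last block, and there is no factor $\|\mu\|$. So the series for $M_{\rm reg}$ converges uniformly and has no pole.

Now choose a connected open set, with compact closure in ${\rm Re}\,s<4$, that contains both $m_V^2$ and points where the series for $\mu(s)$ converges absolutely. Take $Q$ large enough for the estimates to hold throughout it. At the latter points the sum over chains converges absolutely, which justifies the rearrangement (\ref{split}). Elsewhere (\ref{split}) is its analytic continuation. The production amplitude $M_V$ is the residue at the pole, so
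\[
M_V={\cal L}_*[\mu_V]+\sum_{j\ge j_0}{\cal L}_j[\mu_V].
\]
By (\ref{bs}), $\K^{j_0}\mu_V=\mu_V$. Combining (\ref{near}) and (\ref{far}) gives our main result. For any finite set of kernel graphs, any couplings and any pole $m_V^2<4m^2$, there are constants $C$ and $Q_0$, independent of the target, such that for $Q>Q_0$
\be
\left|M_V-\frac1{\Qb^2}\int dz\,\phi_V(z)\int d^2\ell_\perp
\frac{\ell_\perp^2F(\ell_\perp)}{z\zb\Qb^2+\ell_\perp^2}\right|
\le C\,\|\mu_V\|\,J\,\frac{\log^{E_0}\Qb^2}{\Qb^2}.\label{main}
\ee
Here $\Qb^2=Q^2+m_V^2$, and $\phi_V$ is the distribution amplitude of the exact solution of (\ref{bs}). The coupling of the meson to its source is a common factor of $M_V$ and $\mu_V$.

For the lowest state of a positive kernel, $|M_0|\ge\|\mu_V\|J$. Then (\ref{main}) says that $M_V/M_0\to1$ uniformly over all targets.

The endpoints need no separate assumption. From (\ref{bs}), (\ref{cs}), (\ref{XG}) and (\ref{int}), in which an extra power of $a$ is harmless,
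\be
\int dz\,\frac{|\phi_V(z)|}{(z\zb)^{2-2\epsilon}}<\infty\qquad\mbox{for all }\epsilon>0.
\ee
If $\int d^2\ell_\perp\ell_\perp^2F$ is finite, then $J=O(Q^{-4})$, and dominated convergence gives
\be
\lim_{Q\to\infty}Q^4M_V=\int d^2\ell_\perp\,\ell_\perp^2F(\ell_\perp)\int dz\,\frac{\phi_V(z)}{z\zb}.\label{lim}
\ee
This is the formula of \cite{hl}, now for a true bound state and with any number of exchanged gluons.

The photon and the meson need not be spinless. Replace the photon vertex by the $+$ component of the vector current, as is appropriate for longitudinal polarisation, and give the meson source $l$ covariant $+$ derivatives, with $l=1$ for a vector meson. Because $n^2=n\cdot\ell_i=n\cdot{\cal A}=0$, this only multiplies the integrand of (\ref{exact}) by $z-\zb$ and by a polynomial of degree $l$ in the current on a line at $c$. That current is an affine function of the current $x$ entering any right-hand portion of the chain.

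We therefore let $\mu$ take values in the polynomials in $x$ of degree at most $l$, normed by their maximum on $[0,1]$. Adding a kernel graph composes the polynomial with the map $y\mapsto x$ defined by the minimum in (\ref{aff}). This map is affine and continuous in $(z',\Lambda')$. It sends $[0,1]$ into itself, since the potential is greatest at the sink, and so does not increase the norm. All the estimates persist, and (\ref{main}) holds with an extra factor $z-\zb$ in the integral and with the polynomial evaluated at $x=z$ in $\phi_V$.

\subsubsection*{6. Gauge invariance without factorisation}

Besides gauge invariance, (\ref{ct}) used the fact that the gluons couple minimally to lines joined by local vertices. Some such assumption is necessary. Let $\Phi$ be the meson field, $\psi$ the quark field, of unit mass, and $\tilde\psi=(D^2+1)^{-1}\psi$. Add to any of our models a multiple of the interaction
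\be
(\partial_\mu\Phi)\,G^{a\,\mu\rho}\,\big[(D^2+1)^{-1}\big]^{ab}\,G^{b\,\sigma}{}_\rho\,\partial_\sigma(\tilde\psi^\dagger\tilde\psi),
\ee
where $G$ is the gluon field strength. This is gauge invariant, so all the Ward identities still hold. It changes neither the vertex function nor the one-gluon vertex. The new two-gluon vertex has only the poles of ordinary Feynman propagators, and falls off as the inverse of each quark virtuality.

In two-gluon exchange the field strengths give a factor $(q^+)^2\ell_\perp^2$. With $\xi=2q\cdot\ell$, the direct and crossed adjoint propagators give
\[
\int d\xi\,\Big[\frac1{1+Q^2+\ell_\perp^2-\xi-i0}+\frac1{1-s+\ell_\perp^2+\xi-i0}\Big]=2\pi i .
\]
What remains is the quark loop with both propagators squared. The amplitude thus changes by a nonzero multiple of
\be
\int d^2\ell_\perp\,\ell_\perp^2F\int_0^1\frac{dz\,z\zb}{(1+z\zb Q^2)^2}
\sim\frac{2\log Q^2}{Q^4}\int d^2\ell_\perp\,\ell_\perp^2F .
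\ee
This exceeds (\ref{lim}) by a logarithm, although $\phi_V$ is unchanged. So the question raised in \cite{hl} has a negative answer if the three vertex functions are constrained only by the Ward identities, by analyticity and by this fall-off.

\subsubsection*{7. Conclusions}

At high energy the target cuts a Feynman graph along an equipotential of the associated electrical network. A large $Q^2$ keeps this potential close to that of the photon, and gauge invariance bounds the scattering by the length of wire below it. For a single graph, a count of legs turns these facts into a factorisation theorem. For a chain, each further kernel that the cut reaches costs a fixed power of $1/Q$. The expansion in the depth of the cut therefore converges at the bound-state pole, where the expansion in the coupling does not.

The outcome is (\ref{main}). It extends the result of \cite{hl} from one triangle and two soft gluons to Bethe--Salpeter bound states in an arbitrary eikonal field. Within these models it also supplies two things that the order-by-order argument of \cite{cfs} does not: a bound on the summed remainder, and uniformity in the strength of the field.

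Several restrictions remain. The quarks are scalars and the binding interaction is super-renormalisable, so there are no hard corrections of leading power and $\phi_V$ does not evolve; in QCD both would have to be separated before the remainder could be estimated. The kernel contains finitely many graphs and no one-loop self-energies, and the meson lies below the lowest two-particle threshold. We have treated only forward production in the eikonal limit, and so have said nothing about skewness. Finally, we have not tried to optimise the power of the logarithm or the value of $Q_0$.

\begin{thebibliography}{99}
\bibitem{early} A Donnachie and P V Landshoff, Phys Lett B185 (1987) 403; M G Ryskin, Z Phys C57 (1993) 89; S J Brodsky, L Frankfurt, J F Gunion, A H Mueller and M Strikman, Phys Rev D50 (1994) 3134
\bibitem{hl} A Hebecker and P V Landshoff, Phys Lett B419 (1998) 393, hep-ph/9710296
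\bibitem{cfs} J C Collins, L Frankfurt and M Strikman, Phys Rev D56 (1997) 2982, hep-ph/9611433
\bibitem{rad} A V Radyushkin, Phys Rev D56 (1997) 5524, hep-ph/9704207
\bibitem{nlo} R Boussarie, A V Grabovsky, D Yu Ivanov, L Szymanowski and S Wallon, Phys Rev Lett 119 (2017) 072002, arXiv:1612.08026; H M\"antysaari and J Penttala, Phys Rev D105 (2022) 114038
\bibitem{tw3} R Boussarie, M Fucilla, L Szymanowski and S Wallon, arXiv:2407.18115
\bibitem{match} S Bhattacharya, C-Q He, Z-B Kang, D Padilla and J Penttala, arXiv:2605.14092
\bibitem{gig} V Gigante et al, arXiv:1611.03773
\bibitem{bks} J D Bjorken, J B Kogut and D E Soper, Phys Rev D3 (1971) 1382; I Balitsky, Nucl Phys B463 (1996) 99
\bibitem{bd} J D Bjorken and S D Drell, {\it Relativistic Quantum Fields}, McGraw-Hill (1965), chapter 18; for the relation to light-cone variables, S-J Chang and S-K Ma, Phys Rev 180 (1969) 1506; for insertions along the lines, P Dai and W Siegel, Nucl Phys B770 (2007) 107
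\bibitem{lp} R Lyons and Y Peres, {\it Probability on Trees and Networks}, Cambridge University Press (2016), chapters 2 and 3
\bibitem{hepp} K Hepp, Commun Math Phys 2 (1966) 301
\bibitem{nak} N Nakanishi, Prog Theor Phys Suppl 43 (1969) 1; {\it Graph Theory and Feynman Integrals}, Gordon and Breach (1971)
\bibitem{gauge} S Mandelstam, Proc Roy Soc A233 (1955) 248; F Gross and D O Riska, Phys Rev C36 (1987) 1928
\bibitem{cfk} J Carbonell, T Frederico and V A Karmanov, arXiv:1704.04160
\bibitem{st} S Steinberg, Arch Rational Mech Anal 31 (1968) 372
\bibitem{wid} D V Widder, {\it The Laplace Transform}, Princeton University Press (1941), chapter II
\end{thebibliography}

\end{document}
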